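\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Lipschitz Synthesis\\ for the Phase Retrieval Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balan and Zou proved that the two nonlinear analysis maps of a phase retrievable frame have Lipschitz left inverses defined on all of $\R^m$. For the main pairs of metrics, their inverses have Lipschitz constants at most $8.25$ times those of the inverses on the range. In this paper we give a short proof that lowers this factor to $2$. The central step of the original proof bounds a retraction onto the rank-one cone by perturbing a spectral projection. We write the same retraction as $A\mapsto(A-\lambda_2(A)I)_+$ and read off its exact Lipschitz constant, $\sqrt2$, from the positive and negative parts of two matrices. We also correct the dependence on the dimension in one of the original bounds.
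\end{abstract}

\section{Introduction}\label{sec1}

Let $\mathcal F=\{f_1,\ldots,f_m\}$ be a frame for $H=\R^n$ or $H=\C^n$. The two cases are treated together. Write $\hat H$ for the quotient of $H$ by the scalars of modulus one; a vector and its class are denoted by the same letter. The nonlinear analysis maps $\alpha,\beta:\hat H\to\R^m$ are
\[
\alpha(x)=\big(|\ip{x}{f_k}|\big)_{1\le k\le m},\qquad
\beta(x)=\big(|\ip{x}{f_k}|^2\big)_{1\le k\le m}.
\]
We call $\mathcal F$ \emph{phase retrievable} when these maps are injective.

For such a frame the inverses of $\alpha$ and $\beta$ are Lipschitz on their ranges. For $\beta$, and for $\alpha$ in the real case, see \cite{Bal13,BW13,BCMN}. For $\alpha$ in the complex case see \cite{BZ16}, and \cite{CCD,AAFG} for shorter arguments. The main theorem of Balan and Zou \cite[Theorem 3.3]{BZ16}, which builds on \cite{BZ15}, extends both inverses to $\R^m$ at the cost of an absolute factor.

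Their proof lifts $\hat H$ to the cone of positive semidefinite operators of rank at most one, applies Kirszbraun's theorem, and returns to the cone by the map $\pi(A)=(\lambda_1-\lambda_2)P_1$. Here $\lambda_1\ge\lambda_2$ are the two largest eigenvalues of $A$ and $P_1$ is the leading spectral projection. The difficulty is to show that $\pi$ is Lipschitz, since $P_1$ is discontinuous. In \cite{BZ15,BZ16} small and large spectral gaps are treated separately. Large gaps require the holomorphic functional calculus, a Neumann series for the resolvent, and a contour integral from \cite{ZB06}. We know of no simpler proof in the literature.

We keep the outline and the map $\pi$ of Balan and Zou, and replace this estimate. Our observation is that $\pi(A)$ is the positive part of $A-\lambda_2I$. Positive parts depend on the operator in a nonexpansive way, and a change in $\lambda_2$ is bounded by the change in the negative parts. Thus $P_1$ never has to be estimated, either by resolvents or by a Davis--Kahan inequality, and the size of the gap plays no role. Apart from elementary linear algebra and compactness, the only result we use is Kirszbraun's theorem, which the original proof also uses.

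We obtain every bound in \cite[Theorem 3.3]{BZ16} with a smaller constant, with one exception. The bound stated there for the inverse of $\alpha$ in the $\ell^q$ metric, $q<2$, is false in high dimension. We prove a corrected bound and show that its growth in $n$ is optimal.

Section \ref{sec2} fixes the notation and states the lower Lipschitz bounds. Section \ref{sec3} states the extension theorem and compares it with the original. The proofs are in Section \ref{sec4}.

\section{Notations and Lower Lipschitz Bounds}\label{sec2}

Let $\Sym(H)$ be the real vector space of self-adjoint operators on $H$, and let $S^{1,0}(H)=\{xx^*:x\in H\}$. The symbol $\norm{\cdot}_p$ means the $\ell^p$ norm for vectors and the Schatten norm for operators. With no subscript it means $p=2$, so $\norm{A}^2=\trace(A^2)$ and $\Sym(H)$ is a Euclidean space. The eigenvalues of $A\in\Sym(H)$ are $\lambda_1(A)\ge\cdots\ge\lambda_n(A)$. Its positive and negative parts satisfy
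\[
A=A_+-A_-,\qquad A_\pm\ge0,\qquad A_+A_-=0 .
\]

For $1\le p\le\infty$ the two families of metrics on $\hat H$ are
\[
D_p(x,y)=\min_{|a|=1}\norm{x-ay}_p,\qquad d_p(x,y)=\norm{xx^*-yy^*}_p .
\]
Put $\mu_p=\max(1,m^{\frac12-\frac1p})$. Since $xx^*-yy^*$ has rank at most two, the usual inequalities between $\ell^p$ norms give
\begin{equation}\label{eq:norms}
D_q\le\max(1,n^{\frac1q-\frac12})D_2,\qquad
d_q\le\max(1,2^{\frac1q-\frac12})d_2,\qquad
\norm{c}\le\mu_p\norm{c}_p\quad(c\in\R^m).
\end{equation}

Following \cite{BZ16}, we use two bijections from $\hat H$ onto $S^{1,0}(H)$:
\[
\kappa_\alpha(x)=\frac{xx^*}{\norm{x}}\quad(\text{with }\kappa_\alpha(0)=0),\qquad \kappa_\beta(x)=xx^* .
\]
The squared lower Lipschitz constants of $\alpha$ and $\beta$ are the following infima over distinct $x,y\in\hat H$:
\[
A_0=\inf\frac{\norm{\alpha(x)-\alpha(y)}^2}{D_2(x,y)^2},\qquad
a_0=\inf\frac{\norm{\beta(x)-\beta(y)}^2}{d_1(x,y)^2}.
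\]

The next proposition is known. We include its proof so that nothing in our argument rests on \cite{BZ16}.

\begin{proposition}\label{prop}
\begin{enumerate}
\item[(i)] For all $x,y\in H$,
\[
D_2(x,y)\le\norm{\kappa_\alpha(x)-\kappa_\alpha(y)}\le\sqrt2\,D_2(x,y).
\]
\item[(ii)] If $\mathcal F$ is phase retrievable, then $a_0>0$ and $A_0>0$.
\end{enumerate}
\end{proposition}

\section{Extension of the Inverse Maps}\label{sec3}

For a map from $\R^m$ to $\hat H$, we write $\Lip(\cdot)_{p,q}$ for its Lipschitz constant when $\R^m$ carries $\norm{\cdot}_p$. The target carries $D_q$ for an inverse of $\alpha$, and $d_q$ for an inverse of $\beta$.

\begin{theorem}\label{main}
Let $\mathcal F$ be a phase retrievable frame for $H$. There are maps $\omega,\psi:\R^m\to\hat H$ with $\omega(\alpha(x))=\psi(\beta(x))=x$ for every $x\in\hat H$, such that for all $1\le p,q\le\infty$,
\begin{align}
\Lip(\omega)_{p,q}&\le\frac{2}{\sqrt{A_0}}\,\max(1,n^{\frac1q-\frac12})\,\max(1,m^{\frac12-\frac1p}),\label{eq:omega}\\
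\Lip(\psi)_{p,q}&\le\frac{\sqrt2}{\sqrt{a_0}}\,\max(1,2^{\frac1q-\frac12})\,\max(1,m^{\frac12-\frac1p}).\label{eq:psi}
\end{align}
In particular, for all $c,d\in\R^m$,
\[
D_2(\omega(c),\omega(d))\le\frac{2}{\sqrt{A_0}}\norm{c-d},\qquad
d_1(\psi(c),\psi(d))\le\frac{2}{\sqrt{a_0}}\norm{c-d}.
\]
\end{theorem}

The theorem rests on the following lemma. We state it for $n\ge2$; when $n=1$ the map $\pi(A)=\max(A,0)$ plainly has the same two properties.

\begin{lemma}\label{lem}
For $A\in\Sym(H)$ put
\[
\pi(A)=\big(A-\lambda_2(A)I\big)_+ .
\]
\begin{enumerate}
\item[(i)] The map $\pi$ takes values in $S^{1,0}(H)$ and fixes every point of $S^{1,0}(H)$.
\item[(ii)] For all $A,B\in\Sym(H)$ we have $\norm{\pi(A)-\pi(B)}\le\sqrt2\,\norm{A-B}$.
\end{enumerate}
\end{lemma}

Equality holds in (ii) for $A=\diag(1,1,0,\ldots,0)$ and $B=\diag(2,0,\ldots,0)$, a pair already considered in \cite{BZ16}.

The remaining remarks and examples of this section compare our statements with those of \cite{BZ16}. They are not used in the proofs.

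\begin{remark}\rm
In \cite[Lemma 3.4]{BZ16} the map $\pi$ is shown to be Lipschitz in every Schatten norm, with constant $3+2^{1+1/p}$. Lemma \ref{lem} recovers this with constant $2\sqrt2$. For $p\le2$, the rank of $\pi(A)-\pi(B)$ is at most two, which gives the constant $2^{1/p}$. For $p>2$, compress $A$ and $B$ to the span of two leading eigenvectors of each. This preserves $\pi(A)$ and $\pi(B)$ and does not increase $\norm{A-B}_p$. The dimension is now at most four, which gives $\sqrt2\cdot4^{1/2-1/p}$. We recall that lecture slides of Balan credit W.~Li with the exact value $2$ for $p=\infty$; we have not seen that argument.
\end{remark}

\begin{remark}\label{rem}\rm
The table lists the coefficients of $\mu_p/\sqrt{a_0}$ (for $\psi$) and of $\mu_p/\sqrt{A_0}$ (for $\omega$).
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
 &\text{\cite[Theorem 3.3]{BZ16}}&\text{Theorem \ref{main}}\\ \hline
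\psi,\ q\le2&(3+2\sqrt2)\,2^{1/q-1/2}&\sqrt2\cdot2^{1/q-1/2}\\
\psi,\ q>2&3+2^{1+1/q}&\sqrt2\\
\omega,\ q=2&4+3\sqrt2&2\\
\omega,\ q>2&(3\sqrt2+2^{3/2+1/q})\,n^{1/2-1/q}&2\\
\omega,\ q<2&(4+3\sqrt2)\,2^{1/q-1/2}&2\,n^{1/q-1/2}
\end{array}
\]
(In the special case $p=q=2$ displayed for $\omega$ in \cite{BZ16}, $a_0$ is a misprint for $A_0$.) Our bound is smaller in the first four rows, and also in the last row when $n\le33$. The original entry in the last row cannot hold for all $n$, as the following examples show. It seems to come from an interchange of $n$ and $2$ in \cite[Proposition 3.1(v)]{BZ16}.
\end{remark}

\begin{example}\label{ex1}\rm
Let $q<2$ and $n=2\ell$. Let $V$ be the plane of vectors $(s,\ldots,s,t,\ldots,t)$ with two blocks of length $\ell$. On $V$ we have $\norm{z}_q\ge\ell^{1/q-1/2}\norm{z}$, and hence $D_q\ge\ell^{1/q-1/2}D_2$. Suppose that a phase retrievable frame and distinct $x,y\in\hat H$ satisfy
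\begin{equation}\label{eq:pair}
\mu_p\norm{\alpha(x)-\alpha(y)}_p\le2\sqrt{A_0}\,D_2(x,y).
\end{equation}
For $p=2$ every phase retrievable frame has such a pair, by the definition of $A_0$. Apply one unitary map to $x$, $y$ and the frame so that $x,y\in V$. This preserves $A_0$ and \eqref{eq:pair}. Then \emph{every} left inverse $\omega$ of $\alpha$ satisfies
\[
\Lip(\omega)_{p,q}\ge\frac{D_q(x,y)}{\norm{\alpha(x)-\alpha(y)}_p}
\ge\frac{\mu_p}{2\sqrt{A_0}}\Big(\frac n2\Big)^{\frac1q-\frac12}.
\]
So the power of $n$ in \eqref{eq:omega} cannot be lowered.
\end{example}

\begin{example}\rm
Condition \eqref{eq:pair} can be met for every $p$. Take $g_1,\ldots,g_{2n-1}\in\R^n$ in general position; they form a phase retrievable frame \cite{BCE}. For unit vectors $u,v$ put $\delta_k=\min(|\ip{u}{g_k}|,|\ip{v}{g_k}|)$. If $x-y=u$ and $x+y=v$, then $D_2(x,y)=1$ and $\delta_k=|\alpha_k(x)-\alpha_k(y)|$. Shortening the longer of $x\pm y$ shows that, for any real frame, such pairs suffice to compute $A_0$.

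The compact set where $\delta_k=0$ for all $k\ge2$ is nonempty. Let $c>0$ be the minimum of $\delta_1$ on it. By compactness, $\sum_{k\ge2}\delta_k^2$ is bounded away from zero where $\delta_1^2\le c^2/2$. Replace $g_1$ by $N$ copies of $\varepsilon g_1/\sqrt N$, with $N=1$ if $p\le2$ and $N=2n$ otherwise. For small $\varepsilon$ the new frame has $A_0\ge\varepsilon^2c^2/2$. For a pair attaining $c$, the left side of \eqref{eq:pair} is at most $\sqrt2\,\varepsilon c\le2\sqrt{A_0}$.
\end{example}

\section{Proofs of results}\label{sec4}

\subsection{Proof of the results in Section \ref{sec2}}

\noindent{\bf Proof of Proposition \ref{prop}}

Put $a=\norm{x}$ and $b=\norm{y}$, and write $|\ip{x}{y}|=abs$ with $0\le s\le1$.

(i) This is the computation of \cite{BZ16}. Expanding the squares gives
\[
D_2(x,y)^2=(a-b)^2+2ab(1-s),\qquad
\norm{\kappa_\alpha(x)-\kappa_\alpha(y)}^2=(a-b)^2+2ab(1-s^2),
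\]
and $1-s\le1-s^2\le2(1-s)$.

(ii) We follow \cite[Proposition 1.4]{CCD}. The operator $T=xx^*-yy^*$ has at most one positive and at most one negative eigenvalue, so $T=uu^*-vv^*$ with $u\perp v$. Both $\beta(x)-\beta(y)=(\ip{Tf_k}{f_k})_k$ and $d_1(x,y)=\norm{u}^2+\norm{v}^2$ depend only on $T$. By homogeneity, $a_0$ is therefore the minimum of $\norm{\beta(u)-\beta(v)}^2$ on the compact set $\{u\perp v,\ \norm{u}^2+\norm{v}^2=1\}$. It is positive because $\beta$ is injective.

Next,
\[
2d_2(x,y)^2=2a^4+2b^4-4(abs)^2\ge(a^2+b^2)^2-4(abs)^2\ge\tfrac12(a+b)^2D_2(x,y)^2 .
\]
Let $M=\max_k\norm{f_k}$. Since $d_1\ge d_2$, factoring each difference of squares $\beta_k(x)-\beta_k(y)$ gives
\[
\tfrac12\sqrt{a_0}\,(a+b)D_2(x,y)\le\norm{\beta(x)-\beta(y)}\le M(a+b)\norm{\alpha(x)-\alpha(y)} .
\]
Hence $A_0\ge a_0/(4M^2)>0$. \hfill Q.E.D.

\subsection{Proof of the results in Section \ref{sec3}}

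\noindent{\bf Proof of Lemma \ref{lem}}

(i) The operator $A-\lambda_2(A)I$ has at most one positive eigenvalue, so $\pi(A)\in S^{1,0}(H)$. If $A\in S^{1,0}(H)$, then $\lambda_2(A)=0$ and $A_+=A$.

(ii) Neither side changes if we exchange $A$ and $B$, or add the same multiple of $I$ to both. So assume $\lambda_2(A)=0$ and $\lambda_2(B)=-t\le0$. Then $\pi(A)=A_+$ and $\pi(B)=(B+tI)_+$. In an eigenbasis of $B$, the matrices $(B+tI)_+$ and $B_+$ differ only in the first diagonal entry, and there by at most $t$. Thus
\begin{equation}\label{eq:one}
\norm{\pi(A)-\pi(B)}\le\norm{A_+-B_+}+t .
\end{equation}
Since $\lambda_2(A)=0$, the kernel of $A_-$ has dimension at least two. It therefore contains a unit vector $w$ orthogonal to the first vector of that eigenbasis, and
\begin{equation}\label{eq:two}
t\le-\ip{Bw}{w}\le\ip{B_-w}{w}=\ip{(B_--A_-)w}{w}\le\norm{A_--B_-}.
\end{equation}
Finally, $A_+A_-=B_+B_-=0$, and a product of two positive semidefinite operators has nonnegative trace. Hence
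\begin{equation}\label{eq:three}
\begin{aligned}
\norm{A-B}^2&=\norm{A_+-B_+}^2+\norm{A_--B_-}^2+2\trace(A_+B_-+B_+A_-)\\
&\ge\norm{A_+-B_+}^2+\norm{A_--B_-}^2 .
\end{aligned}
\end{equation}
Together, \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} give
\[
\norm{\pi(A)-\pi(B)}\le\norm{A_+-B_+}+\norm{A_--B_-}\le\sqrt2\,\norm{A-B}.
\]
\hfill Q.E.D.

\medskip
The ingredients of this proof are classical. Inequality \eqref{eq:three} is the standard estimate for Moreau's decomposition along a convex cone \cite{Mor}, and the choice of $w$ is the dimension count behind the Courant--Fischer theorem.

\medskip
\noindent{\bf Proof of Theorem \ref{main}}

We use Kirszbraun's theorem \cite{Kir}: \emph{if $E$ and $F$ are Euclidean spaces, then every $L$-Lipschitz map from a subset of $E$ to $F$ extends to an $L$-Lipschitz map from $E$ to $F$.}

By Proposition \ref{prop} and the inequality $d_2\le d_1$,
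\[
\norm{\kappa_\alpha(x)-\kappa_\alpha(y)}\le\sqrt{\frac{2}{A_0}}\norm{\alpha(x)-\alpha(y)},\qquad
\norm{\kappa_\beta(x)-\kappa_\beta(y)}\le\frac1{\sqrt{a_0}}\norm{\beta(x)-\beta(y)} .
\]
So the maps $\alpha(x)\mapsto\kappa_\alpha(x)$ and $\beta(x)\mapsto\kappa_\beta(x)$ extend to maps $G_\alpha,G_\beta:\R^m\to\Sym(H)$ with Lipschitz constants at most $\sqrt{2/A_0}$ and $1/\sqrt{a_0}$. Define
\[
\omega=\kappa_\alpha^{-1}\circ\pi\circ G_\alpha,\qquad \psi=\kappa_\beta^{-1}\circ\pi\circ G_\beta .
\]
By Lemma \ref{lem}(i) these are well defined left inverses of $\alpha$ and $\beta$. The map $\kappa_\alpha^{-1}$ is $1$-Lipschitz into $(\hat H,D_2)$ by Proposition \ref{prop}(i), and $\kappa_\beta^{-1}$ is an isometry onto $(\hat H,d_2)$. Lemma \ref{lem}(ii) now gives
\[
\Lip(\omega)_{2,2}\le\frac2{\sqrt{A_0}},\qquad \Lip(\psi)_{2,2}\le\frac{\sqrt2}{\sqrt{a_0}} .
\]
The bounds \eqref{eq:omega} and \eqref{eq:psi} follow from \eqref{eq:norms}. \hfill Q.E.D.

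\end{document}
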